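# A short proof of scattering below the energy space for the defocusing Hartree equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miao, Xu and Zhao proved that the defocusing Hartree equation with potential $|x|^{-\gamma}$, $2<\gamma<3\le d$, is globally well-posed and scatters in $H^s(\mathbb R^d)$ for $s>\frac{4(\gamma-2)}{3\gamma-4}$. We give a short proof based on one virial identity and the Cauchy–Schwarz inequality. It covers the larger range $s>\frac{3(\gamma-2)}{2(\gamma-1)}$, for all $2<\gamma<\min(4,d)$.

## 1. Introduction

Consider
$$
iu_t+\Delta u=F(u):=V_u\,u,\qquad V_u:=W*|u|^2,\qquad W(x)=|x|^{-\gamma},\qquad u(0)=u_0 \tag{1}
$$
on $\mathbb R^d$. Throughout, $d\ge3$ and $2<\gamma<\min(4,d)$. Put
$$
s_c=\frac\gamma2-1,\qquad s_*=\frac{3(\gamma-2)}{2(\gamma-1)},\qquad r=\frac{2d}{d+1-\gamma}.
$$
Then $0<s_c<s_*<1$, and $s_c$ is the scaling-critical regularity.

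**Theorem.** *Let $s>s_*$.*

1. *For each $u_0\in H^s$, equation (1) has a unique solution $u\in C(\mathbb R;H^s)\cap L^4_{\rm loc}(\mathbb R;L^r)$. The map $u_0\mapsto u\in C(I;H^s)$ is continuous for each compact interval $I$, and*
$$\|u\|_{L^\infty(\mathbb R;H^s)}+\|u\|_{L^4(\mathbb R;L^r)}\le C(\|u_0\|_{H^s}).$$
2. *There are $u_\pm\in H^s$ with $\|u(t)-e^{it\Delta}u_\pm\|_{H^s}\to0$ as $t\to\pm\infty$.*
3. *The maps $u_0\mapsto u_\pm$ are bijections of $H^s$. Thus the wave operators exist and are complete on all of $H^s$.*

### Previous results

Scattering in $H^1$ is due to Ginibre and Velo [6]. For $d=3$ and $2<\gamma<3$, Chae, Hong, Kim and Yang [1] obtained $s>\max\big(\frac12,\frac{4(\gamma-2)}{3\gamma-4}\big)$. Miao, Xu and Zhao [9] obtained $s>\frac{4(\gamma-2)}{3\gamma-4}$ for $2<\gamma<3\le d$. To my knowledge this is the best previous scattering result for general data in that range of $\gamma$, and theirs is its only proof.

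Sharp ranges are known for neighbouring problems: radial data with $d=4$ and $3<\gamma<4$ [8], the mass-critical case $\gamma=2$ [14], and the three-dimensional cubic NLS (Su and Zhao [11]).

### What is new

Since $s_*<\frac{4(\gamma-2)}{3\gamma-4}$ for $2<\gamma<4$, the Theorem strictly contains the main theorem of [9]. For example, at $\gamma=5/2$ the threshold drops from $4/7$ to $1/2$. We do not treat $s_c<s\le s_*$.

The main point is the proof. The argument of [9] uses the $I$-operator, $X^{s,b}$ spaces and a Leibniz rule for $\langle\nabla\rangle I$. It estimates the quartic energy error, the sextic energy error and the Morawetz error separately, by case analysis in frequency. It then rescales and sums the errors over many time intervals.

None of these steps is needed here. We measure high frequencies in the norm $(\iint V_u|f|^2\,dx\,dt)^{1/2}$, weighted by the solution's own potential. In this norm the multilinear estimates are Cauchy–Schwarz, and one short lemma bounds all three errors on the whole time interval.

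The mechanism is as follows. The energy of the frequencies below $N$ shows that the part of $u$ above a lower frequency $K$ is small in $\dot H^{s_c}$. A wave of frequency at least $N$ crosses the part below $K$ quickly, and their total interaction is $O(K^{\gamma-1}/N)$. When $s>s_*$, one choice of $K$ makes both quantities small, so the high frequencies evolve almost freely.

### Sources of the ideas

Combining an almost conserved energy with an interaction Morawetz estimate is due to Colliander, Keel, Staffilani, Takaoka and Tao [3]. Applying the Morawetz estimate to a smoothed solution comes from [2, 9]. Our identity (14) is a form of the bilinear virial identity of Planchon and Vega [10].

The recursion in frequency follows Dodson's long-time Strichartz estimates [4, 5]. Su and Zhao [11] use band-limited interaction weights and start such a recursion from a crude polynomial bound. Wang [13] applies the bilinear virial identity to a forced high-frequency wave for the two-dimensional cubic NLS. No result of these papers is assumed below.

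## 2. Notation and tools

Write $\langle f,g\rangle=\int f\bar g\,dx$, $\tau_zf=f(\cdot-z)$ and $2^*=\frac{2d}{d-2}$. The *spectrum* of a function is the support of its spatial Fourier transform.

Fix a smooth radial $0\le\chi\le1$ that equals $1$ on $|\xi|\le1$ and $0$ on $|\xi|\ge2$. Let $P_{\le\lambda}f=\phi_\lambda*f$ have symbol $\chi(\xi/\lambda)$, and let $P_{>\lambda}=1-P_{\le\lambda}$. The letters $L,M,N$ denote dyadic integers. Put $P_1=P_{\le1}$, $P_M=P_{\le M}-P_{\le M/2}$ for $M\ge2$, and $f_M=P_Mf$.

On a time interval define
$$
\|f\|_S=\|f\|_{L^\infty_tL^2_x}+\|f\|_{L^2_tL^{2^*}_x},\qquad Y=L^4_tL^{2d/(d-1)}_x,\qquad Z=L^4_tL^r_x .
$$
By Hölder, $\|f\|_Y\le\|f\|_S$. Besides the Sobolev and Bernstein inequalities, we use the following standard facts.

**Strichartz estimates** [7]. If $(i\partial_t+\Delta)w=f$, then
$$
\|w\|_S\lesssim\|w(t_0)\|_2+\min\big(\|f\|_{L^1_tL^2_x},\ \|f\|_{Y'},\ \|f\|_{L^2_tL^{2d/(d+2)}_x}\big). \tag{2}
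$$

**Bounds on the potential.**
$$
\|V_f\|_{d/2}\lesssim\|f\|_{\dot H^{s_c}}^2,\qquad \|V_f\|_{d}\lesssim\|f\|_r^2,\qquad \|V_f\|_\infty\lesssim\|f\|^2_{\dot H^{\gamma/2}}. \tag{3}
$$
The first two follow from the Hardy–Littlewood–Sobolev and Sobolev inequalities. The third is Hardy's inequality [12, Appendix A]. Also $V_{f+g}\le2V_f+2V_g$. Since $\gamma<d$ and $\phi_1$ is a Schwartz function,
$$
(|\phi_\lambda|*W)(x)\lesssim\lambda^\gamma(1+\lambda|x|)^{-\gamma}. \tag{4}
$$

**Cauchy–Schwarz.** Let $F(f_1,f_2,f_3)=(W*(f_1\bar f_2))f_3$. Its spectrum lies in the closure of $\operatorname{spec}f_1-\operatorname{spec}f_2+\operatorname{spec}f_3$. Put
$$
B(f,g)^2=\iint V_f|g|^2\,dx\,dt=B(g,f)^2 .
$$
Cauchy–Schwarz for the measure $W(x-y)\,dx\,dy\,dt$ gives
$$
\|F(f_1,f_2,f_3)f_4\|_{L^1_{t,x}}\le\min\big(B(f_1,f_3)B(f_2,f_4),\ B(f_1,f_4)B(f_2,f_3)\big). \tag{5}
$$
Thus any two prescribed functions among the four can be placed in different factors $B$.

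## 3. The a priori estimate

Call a function *smooth* if it lies in $C^1([0,T];H^m)$ for every $m$.

**Proposition.** *Let $s>s_*$, and let $u$ be a smooth solution of (1) on $[0,T]$ with $\|u_0\|_{H^s}\le A$. Then $\|u\|_{Z([0,T])}\le C(A)$, independently of $T$.*

### Setup

Fix $\sigma$ with $s_*<\sigma<\min(s,1)$. For large $N$ put
$$
K=N^{1-2\sigma/3},\qquad \varepsilon=N^{-\delta},\qquad \delta=\tfrac13(\gamma-1)(\sigma-s_*)>0 .
$$
These choices give
$$
K^{\gamma-1}/N=\varepsilon^2,\qquad N^{s_c-\sigma}\le K^{s_c-1}N^{1-\sigma}=\varepsilon. \tag{6}
$$
Fix an integer $n\ge(d+4)/\delta$ and put $N_0=8^{-n}N$. In this section, implicit constants depend only on $d,\gamma,s,\sigma,n,A$, and $N$ is large in terms of these. Mass conservation gives $\|u(t)\|_2\lesssim1$.

Define
$$
\|f\|_Q^2=\sup_{z\in\mathbb R^d}\int_0^T\!\!\int(\tau_zV_u)|f|^2\,dx\,dt,\qquad \|f\|_X=\|f\|_S+\|f\|_Q .
$$
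These are monotone in $|f|$ and invariant under spatial translation. Hence convolution with an $L^1$ kernel is bounded for each of them.

Call $f$ *tame* if $|f|^2\le\mu*|u|^2$ for a positive, time-independent measure $\mu$ of mass $O(1)$. The function $u$ is tame. By Cauchy–Schwarz, so is its convolution with any kernel of $L^1$ norm $O(1)$. Sums and bounded multiples of tame functions are tame.

If $f$ is tame, then $V_f\le\mu*V_u$, so $B(f,\psi)\lesssim\|\psi\|_Q$ for all $\psi$. Therefore (5) gives
$$
\|F(f_1,f_2,f_3)f_4\|_{L^1_{t,x}}\lesssim\|f_i\|_Q\|f_j\|_Q\quad\text{if $i\ne j$ and the other two are tame.} \tag{7}
$$
In particular, for tame $f,f'$ and arbitrary $\psi$,
$$
\|(F(f)-F(f'))\psi\|_{L^1_{t,x}}\lesssim\|f-f'\|_Q\|\psi\|_Q. \tag{8}
$$
This remains true if $P_{\le\lambda}$ or $P_M$ is applied to $F(f)-F(f')$: move the absolute value of the kernel onto $|\psi|$.

The bootstrap quantity is
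$$
\Sigma(M)=\sum_{L\ge M}L^\sigma\|u_L\|_X .
$$
**In Steps 1–5 we assume $\Sigma(N)\le1$ and prove $\Sigma(N)\le\frac12$.**

Put $g=P_{\le N}u$ and $h=u-g$. The assumption and (6) give
$$
\|h\|_Q\le N^{-\sigma},\qquad\|h\|_{L^\infty_t\dot H^{s_c}}\lesssim\varepsilon. \tag{9}
$$
Let $P=P_{\le16N}$ and $v=Pu=g+Ph$. Then
$$
(i\partial_t+\Delta)v=F(v)+R,\qquad R=PF(u)-F(v).
$$

### Step 1. The error term

**Lemma 1.** *Let $\psi=\psi_1+\psi_2$, where $\psi_1$ is tame with spectrum in $|\xi|\le6N$, and $\|\psi_2\|_Q\lesssim N^{-\sigma}$. Then*
$$
\int_0^T|\langle R,\psi\rangle|\,dt\lesssim N^{-2\sigma}.
$$
*In particular, this holds for $\psi=c\,N^{-|\alpha|}\partial^\alpha v$ if $|\alpha|\le2$, $|c(t,x)|\lesssim1$, and $c$ has spectrum in $|\xi|\le N$.*

*Proof.* Since $PF(g)=F(g)$, we have $R=P(F(u)-F(g))-(F(v)-F(g))$. So (8) and (9) bound the contribution of $\psi_2$.

Next, $\langle R,\psi_1\rangle=\langle F(g+h)-F(g+Ph),\psi_1\rangle$. Expand both cubic expressions. The terms $F(g)$ cancel. The terms with exactly two factors $g$ combine into terms whose third factor is $h-Ph$. These have spectrum in $|\xi|\ge12N$, so they are orthogonal to $\psi_1$. Every remaining term has two factors $h$ or $Ph$ and a tame third factor. By (7) it contributes $O(\|h\|_Q^2)$.

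For the last assertion, split $v=g+Ph$. ∎

### Step 2. Energy

**Lemma 2.** $\|P_{>K}u\|_{L^\infty_t\dot H^{s_c}}\lesssim\varepsilon$.

*Proof.* Let $E(v)=\frac12\|\nabla v\|_2^2+\frac14\int V_v|v|^2$ and $\mathcal E=\sup_{[0,T]}E(v)$. By (3) and Sobolev,
$$
E(v(0))\lesssim(1+\|u_0\|^2_{\dot H^{s_c}})\|\nabla v(0)\|_2^2\lesssim N^{2-2\sigma}.
$$
The equation for $v$ gives
$$
\tfrac{d}{dt}E(v)=\operatorname{Im}\langle R,-\Delta v+F(v)\rangle .
$$
Put $\Lambda=N^2+\|V_g\|_{L^\infty_{t,x}}$. Since $g=P_{\le N}v$, the last bound in (3) gives $\Lambda\lesssim N^2+N^{2s_c}\mathcal E$.

The function $G=F(v)-F(g)$ has spectrum in $|\xi|\lesssim N$. Use $V_u\le2V_g+2V_h$, then (3), (9) and Bernstein, and finally (8):
$$
\|G\|_Q^2\lesssim\|V_g\|_{L^\infty_{t,x}}\|G\|^2_{L^2_{t,x}}+\|V_h\|_{L^\infty_tL^{d/2}_x}\|G\|^2_{L^2_tL^{2^*}_x}
\lesssim\Lambda\|G\|^2_{L^2_{t,x}}\lesssim\Lambda N^{-\sigma}\|G\|_Q .
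$$
So $\|G/\Lambda\|_Q\lesssim N^{-\sigma}$. Also $|F(g)/\Lambda|\le|g|$, so $F(g)/\Lambda$ is tame. Lemma 1 therefore applies to $F(v)/\Lambda$, as well as to $N^{-2}\Delta v$. Hence
$$
\mathcal E\lesssim N^{2-2\sigma}+\Lambda N^{-2\sigma}\lesssim N^{2-2\sigma}+N^{2(s_c-\sigma)}\mathcal E .
$$
Absorbing the last term gives $\mathcal E\lesssim N^{2-2\sigma}$. Thus $\|P_{>K}g\|_{\dot H^{s_c}}\lesssim K^{s_c-1}N^{1-\sigma}=\varepsilon$. The bound for $P_{>K}h$ follows from (9). ∎

### Step 3. The virial estimate

For smooth $w$ with $(i\partial_t+\Delta)w=f$, put
$$
\Gamma_M(w)=\|w\|_S^2+\big\|f\,(|w|+M^{-1}|\nabla w|)\big\|_{L^1_{t,x}} .
$$

**Lemma 3.** *If $M\ge N_0$ and $w$ is smooth with spectrum in $M/2\le|\xi|\le2M$, then*
$$
\|w\|_Q^2\lesssim\varepsilon^2\,\Gamma_M(w). \tag{10}
$$
*Moreover,*
$$
\big\|\nabla|v|^2\big\|_{L^2_{t,x}}^2\lesssim N^{d+1}. \tag{11}
$$

*Proof.* Define
$$
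D(w)=\sup_{z_0}\int_{\mathbb R^d}\frac{K}{(1+K|z-z_0|)^2}\,\big\|\nabla(w\,\overline{\tau_zv})\big\|^2_{L^2_{t,x}}\,dz. \tag{12}
$$
We first prove
$$
D(w)\lesssim M\,\Gamma_M(w),\qquad D(v)\lesssim N. \tag{13}
$$

*The weight.* Let $\beta$ be the odd function on $\mathbb R$ with
$$
\beta'(q)=\frac{q-\sin q}{q^3}=\frac12\int_0^1(1-\lambda)^2\cos(\lambda q)\,d\lambda .
$$
Then $\beta'(q)$ is comparable to $(1+|q|)^{-2}$, and $\beta$ is bounded with spectrum in $[-1,1]$. Fix $z_0$ and a coordinate $j$. Write $\partial=\partial_j$ and $b(x)=\beta(K(x-z_0)_j)$. Then $b$ is bounded, has spectrum in $|\xi|\le K$, and satisfies
$$
\partial b(z)\gtrsim K(1+K|z-z_0|)^{-2}.
$$

*The identity.* Let $\rho_w=|w|^2$ and $p_w=\operatorname{Im}(\bar w\,\partial w)$. Up to derivatives in the other coordinates, which integrate to zero below,
$$
\partial_t\rho_w=-2\partial p_w+2\operatorname{Im}(\bar wf),\qquad
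\partial_tp_w=\partial\big(\tfrac12\partial^2\rho_w-2|\partial w|^2\big)+\operatorname{Re}(\bar f\partial w-\bar w\partial f).
$$
The same formulas hold for $v$, with forcing $F(v)+R$. Differentiate
$$
\mathcal M(t)=\iint b(x-y)\big(p_w(x)\rho_v(y)-\rho_w(x)p_v(y)\big)\,dx\,dy
$$
and integrate by parts. With $w$ evaluated at $x$ and $v$ at $y$, the terms without forcing give
$$
\iint\partial b(x-y)\big(2|\partial w|^2\rho_v+2\rho_w|\partial v|^2-4p_wp_v+\partial\rho_w\,\partial\rho_v\big)\,dx\,dy .
$$
The bracket equals $2|\bar v\,\partial w+w\,\partial\bar v|^2$. Setting $z=x-y$, we obtain
$$
\mathcal M'=2\int\partial b(z)\,\|\partial(w\,\overline{\tau_zv})\|_2^2\,dz+\operatorname{Re}\langle f,\mathcal Aw\rangle-\operatorname{Re}\langle F(v)+R,\tilde{\mathcal A}v\rangle. \tag{14}
$$
Here $\tilde b(x)=b(-x)$, $a=b*\rho_v$, $\tilde a=\tilde b*\rho_w$, and
$$
\mathcal A=2a\,\partial+(\partial a)-2i\,(b*p_v),\qquad
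\tilde{\mathcal A}=2\tilde a\,\partial+(\partial\tilde a)-2i\,(\tilde b*p_w).
$$

*The terms of (14).* Let $m=\|w\|^2_{L^\infty_tL^2_x}$, and recall that $K\le N\lesssim M$.

- The boundary terms satisfy $|\mathcal M|\lesssim Mm$.
- We have $|\mathcal Aw|\lesssim|\nabla w|+N|w|$. So the time integral of the term with $f$ is $O(M\Gamma_M(w))$.
- We have $\tilde{\mathcal A}v=Mm\,(c_1N^{-1}\partial v+c_0v)$, where $c_0,c_1$ are $O(1)$ and have spectrum in $|\xi|\le K$. By Lemma 1, the time integral of the term with $R$ is $O(Mm)$.
- The term with $F(v)$ is nonnegative. Indeed, $\tilde a$ is a nonincreasing function of the $j$th coordinate alone, so symmetrization gives
$$
-\operatorname{Re}\langle F(v),\tilde{\mathcal A}v\rangle=-\int V_v\,\partial(\tilde a\rho_v)
=-\frac\gamma2\iint\frac{(\tilde a(x)-\tilde a(y))(x_j-y_j)}{|x-y|^{\gamma+2}}\rho_v(x)\rho_v(y)\,dx\,dy\ge0 .
$$
To justify this, replace $W$ by $(\eta+|x|^2)^{-\gamma/2}$ and let $\eta\downarrow0$. Dominated convergence applies because $\tilde a$ is Lipschitz and $\gamma<d$.

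Integrating (14) in time and summing over $j$ gives the first bound in (13).

For the second, take $w=v$ and $M=16N$ in the same computation. Then $m\lesssim1$ and $f=F(v)+R$. Now $\operatorname{Re}\langle F(v),\mathcal Av\rangle\ge0$, because $a$ is nondecreasing. Also $\int|\langle R,\mathcal Av\rangle|\,dt\lesssim N$ by Lemma 1. The other terms are as before, so (13) follows.

*Proof of (10).* Let $\ell=P_{\le K}u=\phi_K*v$. For large $N$, the product $w\,\overline{\tau_z\ell}$ has spectrum in $|\xi|\ge M/4$. Apply Plancherel, then Cauchy–Schwarz in the convolution $\phi_K*v$, and then (4):
$$
\begin{aligned}
M^2\iint(\tau_{z_0}V_\ell)|w|^2\,dx\,dt
&\lesssim\int W(z-z_0)\,\|\nabla(w\,\overline{\tau_z\ell})\|^2_{L^2_{t,x}}\,dz\\
&\lesssim\int(|\phi_K|*W)(z-z_0)\,\|\nabla(w\,\overline{\tau_zv})\|^2_{L^2_{t,x}}\,dz\lesssim K^{\gamma-1}D(w).
\end{aligned}
$$
By (13) and (6), $\iint(\tau_{z_0}V_\ell)|w|^2\lesssim\varepsilon^2\Gamma_M(w)$. By Lemma 2 and (3), $\iint(\tau_{z_0}V_{u-\ell})|w|^2\lesssim\varepsilon^2\|w\|_S^2$. Since $V_u\le2V_\ell+2V_{u-\ell}$, this proves (10).

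*Proof of (11).* We have $v=\phi_{32N}*v$ and $|\phi_{32N}(z)|\lesssim N^d(1+K|z|)^{-2}$. So Cauchy–Schwarz gives
$$
\|\nabla|v|^2\|^2_{L^2_{t,x}}\lesssim\int|\phi_{32N}(z)|\,\|\nabla(v\,\overline{\tau_zv})\|^2_{L^2_{t,x}}\,dz\lesssim N^dD(v)\lesssim N^{d+1}.\qquad∎
$$

### Step 4. A crude bound

**Lemma 4.** $\|u\|_X\lesssim N^{d+2}$.

*Proof.* We have $V_u\le2V_1+2V_2$, where
$$
V_1=V_{u-v}+|P_{\le1/N}V_v|,\qquad V_2=|P_{>1/N}V_v| .
$$
By (4) and $\gamma>2$, $\|\phi_{1/N}*W\|_{d/2}\lesssim N^{2-\gamma}$. Together with (3), (9) and $u-v=(1-P)h$, this gives
$$
\|V_1\|_{L^\infty_tL^{d/2}_x}\lesssim\varepsilon^2+N^{2-\gamma}.
$$
Next, $V_v$ is a constant multiple of $|\nabla|^{\gamma-d}|v|^2$, and $-\frac d2<\gamma-\frac d2-2<0$. The embedding $\dot H^{d/2-1}\subset L^d$ and (11) give
$$
\|V_2\|_{L^2_tL^d_x}\lesssim\big\||\nabla|^{\gamma-\frac d2-2}P_{>1/N}\nabla|v|^2\big\|_{L^2_{t,x}}\lesssim N^{d/2}N^{(d+1)/2}\le N^{d+1}.
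$$
By (2) and Hölder,
$$
\|u\|_S\lesssim1+\|V_uu\|_{L^2_tL_x^{2d/(d+2)}}\lesssim1+(\varepsilon^2+N^{2-\gamma})\|u\|_S+N^{d+1}\|u\|_{L^\infty_tL^2_x}.
$$
So $\|u\|_S\lesssim N^{d+1}$. Finally, (3) and (9) give $\|u\|_Q\lesssim\|u\|_{L^\infty_t\dot H^{s_c}}\|u\|_S\lesssim N\|u\|_S$. ∎

### Step 5. The recursion

**Lemma 5.** *For $M\ge N_0$, $\ \|u_M\|_X\lesssim M^{-s}+\varepsilon\|P_{>M/16}u\|_Q$.*

*Proof.* Put $H=\|P_{>M/16}u\|_Q$. The function $F(P_{\le M/16}u)$ has spectrum in $|\xi|\le3M/8$. So at frequencies $|\xi|\ge M/2$ we may replace $F(u)$ by $F(u)-F(P_{\le M/16}u)$ and use (8).

We bound $\|u_M\|_S$ by duality. Let $G$ be a test function of norm at most $1$ in $L^1_tL^2_x$ or in $L^2_tL_x^{2d/(d+2)}$. Solve
$$
(i\partial_t+\Delta)w=P_MG,\qquad w(T)=0 .
$$
By (2), Bernstein and Hölder, $\Gamma_M(w)\lesssim1$. Hence $\|w\|_Q\lesssim\varepsilon$ by (10). Since $\frac d{dt}\langle u,w\rangle=i\langle u_M,G\rangle-i\langle F(u),w\rangle$,
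$$
\Big|\int_0^T\langle u_M,G\rangle\,dt\Big|\le|\langle u_0,w(0)\rangle|+\int_0^T|\langle F(u),w\rangle|\,dt\lesssim M^{-s}+\varepsilon H .
$$
Thus $\|u_M\|_S\lesssim M^{-s}+\varepsilon H$.

Now apply (10) to $u_M$, whose forcing is $P_MF(u)$. Since $u_M=P_MP_{>M/16}u$, we have $\|u_M\|_Q+M^{-1}\|\nabla u_M\|_Q\lesssim H$. By (8), $\Gamma_M(u_M)\lesssim\|u_M\|_S^2+H^2$. Hence $\|u_M\|_Q\lesssim\varepsilon(\|u_M\|_S+H)$. ∎

*Proof of the Proposition.* We have $P_{>M/16}u=\sum_{L\ge M/8}u_L$ and $0<\sigma<s$. Summing Lemma 5 therefore gives
$$
\Sigma(M)\lesssim M^{\sigma-s}+\varepsilon\,\Sigma(M/8)\qquad(M\ge N_0).
$$
Lemma 4 and $\Sigma(N)\le1$ give $\Sigma(N_0)\lesssim N^{d+3}$. Iterating $n$ times, we get
$$
\Sigma(N)\lesssim N^{\sigma-s}+\varepsilon^nN^{d+3}\le N^{\sigma-s}+N^{-1}.
$$
So if $N=N(A)$ is large enough, then $\Sigma(N)\le1$ implies $\Sigma(N)\le\frac12$. The same holds on every interval $[0,T']\subset[0,T]$.

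Since $u$ is smooth, $\Sigma(N)$ is continuous in $T'$. As $T'\downarrow0$ it tends to $\sum_{L\ge N}L^\sigma\|P_Lu_0\|_2\lesssim N^{\sigma-s}$. By continuity, $\Sigma(N)\le1$ holds on $[0,T]$. Bernstein and Lemma 4 now give
$$
\|u\|_Z\lesssim\sum_MM^{s_c}\|u_M\|_Y\lesssim N^{s_c}\|u\|_S+\Sigma(N)\le C(A).\qquad∎
$$

## 4. Proof of the Theorem

What remains is the standard local theory, which we include for completeness.

By (3) and Hölder, $B(f,\psi)\lesssim\|f\|_Z\|\psi\|_Y$. So (5) and duality give
$$
\|F(f_1,f_2,f_3)\|_{Y'}\lesssim\|f_i\|_Y\prod_{j\ne i}\|f_j\|_Z\qquad(i=1,2,3). \tag{15}
$$
On an interval $I$ put $\|f\|_{S^s}^2=\sum_MM^{2s}\|f_M\|_S^2$. This norm controls $\|f\|_{L^\infty_tH^s}$. Bernstein and Hölder give $\|f_M\|_Z\lesssim M^{s_c}\min(1,|I|M^2)^{1/4}\|f_M\|_S$. So for each $s>s_c$ there is $\theta>0$ with
$$
\|f\|_Z\lesssim\min(1,|I|)^\theta\|f\|_{S^s}. \tag{16}
$$
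For $M\ge16$, the function $P_MF(f_1,f_2,f_3)$ vanishes if every $f_i$ is replaced by $P_{\le M/16}f_i$. Hence (15) gives, for all $M$,
$$
\|P_MF(f_1,f_2,f_3)\|_{Y'}\lesssim\sum_i\sum_{L\ge M/8}\|P_Lf_i\|_Y\prod_{j\ne i}\|f_j\|_Z .
$$
By (2) and Young's inequality for sequences,
$$
\Big\|\int_{t_0}^te^{i(t-t')\Delta}F(f_1,f_2,f_3)\,dt'\Big\|_{S^s}\lesssim\sum_i\|f_i\|_{S^s}\prod_{j\ne i}\|f_j\|_Z. \tag{17}
$$
Here $t_0$ is a point or an endpoint of $I$, possibly infinite.

**Local existence.** Suppose $\|\varphi\|_{H^s}\le A$ with $A\ge1$, and $\|e^{it\Delta}\varphi\|_{Z(I)}\le\eta\le1$. Consider the map
$$
u\mapsto e^{it\Delta}\varphi-i\int_{t_0}^te^{i(t-t')\Delta}F(u)\,dt' \tag{18}
$$
on $\{u\in C(I;H^s):\|u-e^{it\Delta}\varphi\|_{S^s}\le\eta\}$. On this set $\|u\|_{S^s}\lesssim A$ and $\|u\|_Z\lesssim\eta$. By (16) and (17), the integral has norm $O(A\eta^2)$ and Lipschitz constant $O(A\eta)$ in $S^s$. So the map is a contraction for small $\eta=\eta(A)$, and its fixed point is Lipschitz in $\varphi$. By (16), the hypothesis on $e^{it\Delta}\varphi$ holds whenever $|I|\le c(A)$.

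**Uniqueness.** On compact intervals, $C_tH^s\cap Z\subset Y$. By (2) and (15), two solutions with the same data satisfy
$$
\|u-\tilde u\|_Y\lesssim(\|u\|_Z+\|\tilde u\|_Z)^2\|u-\tilde u\|_Y. \tag{19}
$$
Applying this on short intervals gives $u=\tilde u$.

**Persistence of regularity.** Suppose $\|u\|_{Z(I)}\le C_1$ and $0\in I$. Split $I$ into intervals on which the $Z$ norm is small, and apply (17) on each. For every $m\ge s$ with $u_0\in H^m$, this and local existence in $H^m$ give
$$
\|u\|_{S^m(I)}\le C(m,C_1)\|u_0\|_{H^m}.
$$
Thus a solution continues, and keeps its regularity, as long as its $Z$ norm is finite.

**Global bounds.** Suppose $u_0\in\bigcap_mH^m$ and $\|u_0\|_{H^s}\le A$. The Proposition, persistence of regularity and the symmetry $u(t)\mapsto\bar u(-t)$ show that $u$ is global, with
$$
\|u\|_{Z(\mathbb R)}+\|u\|_{S^s(\mathbb R)}\le C(A). \tag{20}
$$
For general $u_0\in H^s$, apply this to the data $P_{\le L}u_0$. The solutions are bounded in $L^\infty_tH^s$ uniformly in $L$. By Lipschitz dependence on intervals of a fixed length, they converge in $S^s(I)$ for every compact $I$. The limit is a global solution with data $u_0$ and satisfies (20). The same argument gives continuous dependence. This proves part 1.

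**Scattering.** By (17) and (20),
$$
\|e^{-it\Delta}u(t)-e^{-it'\Delta}u(t')\|_{H^s}\le C(A)\|u\|^2_{Z([t,t'])}\to0
$$
as $t,t'\to+\infty$ or $t,t'\to-\infty$. This proves part 2.

**Wave operators.** Given $u_+\in H^s$, we have $\|e^{it\Delta}u_+\|_{Z([T,\infty))}\le\eta$ for large $T$. The fixed point of (18) with $\varphi=u_+$ and $t_0=\infty$ is a solution on $[T,\infty)$ that scatters to $u_+$. By part 1 it extends to $\mathbb R$.

Two solutions that scatter to $u_+$ both obey (20) and are both fixed by this map. So they satisfy (19) on $[T,\infty)$, and taking $T$ large shows that they coincide. The case of $u_-$ is the same. This proves part 3. ∎
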